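# Scattered subspaces attain the Blokhuis–Lavrauw bound in all large dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scattered $\mathbb F_q$-subspace of $\mathbb F_{q^m}^k$ has dimension at most $\lfloor km/2\rfloor$. This bound is known to be attained when $km$ is even. For $km$ odd, examples were known only for $m=3$, and for $m=5$ with special $q$. We attain the bound by an explicit construction for every $q$, every odd $m\ge3$ and every $k\ge 2m-3$. More generally, $h$-scattered subspaces of dimension $\lfloor km/(h+1)\rfloor$ exist for all large $k$, with no divisibility condition. Hence $\mathbb F_{q^m}$-linear rank-metric codes meet the integer Singleton bound at every large length. We also prove that the shortest three-dimensional minimal rank-metric code has length $m+2$ for every $q$ and every $m\ge4$.

## 1. Introduction

Throughout, $F=\mathbb F_q$ and $L=\mathbb F_{q^m}$. Let $1\le h\le m-2$ and $k>h$. An $F$-subspace $U\le L^k$ is *$h$-scattered* if it spans $L^k$ over $L$ and meets every $h$-dimensional $L$-subspace in $F$-dimension at most $h$. For $h=1$ it is called *scattered*.

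Let $M_h(k,m,q)$ be the largest $F$-dimension of an $h$-scattered subspace of $L^k$. Blokhuis and Lavrauw [6] (for $h=1$) and Csajbók, Marino, Polverino and Zullo [8] proved that

$$M_h(k,m,q)\le\left\lfloor \frac{km}{h+1}\right\rfloor. \tag{1}$$

The basic existence problem is whether equality holds. In coding terms, it asks for long $L$-linear maximum rank distance (MRD) and quasi-MRD codes [16].

### Previous results

**Scattered subspaces.** For $h=1$ and $km$ even, equality holds in (1) [2, 5, 6, 7]. For $km$ odd, direct sums give dimension $(k-1)m/2+1$, which meets (1) only for $m=3$.

For $m=5$, equality was proved for certain $q$ of characteristic $2$, $3$ or $5$ by Bartoli, Csajbók, Marino and Trombetti [3], and for $q\equiv\pm2\pmod 5$ by Lia, Longobardi, Marino and Trombetti [15]. The latter paper asks for examples with other odd parameters. To my knowledge, none was known for any odd $m\ge7$, odd $k$ and $q$.

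**General $h$.** Equality holds when $h+1$ divides $k$ [8], and when $(m,h)=(6,2)$ [4]. Giannoni and Neri [13] recently proved equality whenever

$$(h+1)\mid km\qquad\text{and}\qquad k\ge \frac{h+1}{\gcd(m,h+1)}\bigl(h(m-h-2)+1\bigr).$$

Without the divisibility condition, they obtain all large $k$ when $(m-h-1)\mid(h+1)$, and certain residue classes of $k$ otherwise. For $h=1$, the condition $(m-h-1)\mid(h+1)$ means $m\le4$.

**Minimal codes.** A linear rank-metric code is *minimal* if any two nonzero codewords with nested rank supports are proportional. Alfarano, Borello, Neri and Ravagnani [1, Corollary 5.10 and Theorem 6.3] showed that a three-dimensional minimal code has length at least $m+2$, and that a scattered subspace of $L^3$ of dimension $m+2$ gives a minimal code of that length. They proved existence for $m\ge4$ with $m\not\equiv3,5\pmod 6$.

The main result of [15] gives further pairs $(q,m)$ under arithmetic conditions. Length $m+3$ is always possible [14]. For odd $m$ and large code dimension, the shortest length is determined in [12].

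### New results

All statements hold for every prime power $q$.

**Theorem A.** *Let $m\ge3$ be odd and let $k\ge2m-3$. Then $M_1(k,m,q)=\lfloor km/2\rfloor$.*

So for each $m$, the Blokhuis–Lavrauw problem is settled outside a finite set of dimensions that does not depend on $q$.

**Theorem B.** *Let $1\le h\le m-2$, $r=h+1$ and $g=\gcd(r,m)$. Put*

$$k_0=\begin{cases}2r^2m&\text{if } g=1,\\ 2r^3m\,q^{g-1}&\text{if } g>1.\end{cases}$$

*Then $M_h(k,m,q)=\lfloor km/(h+1)\rfloor$ for every $k\ge k_0$.*

The new feature is that every residue class of $k$ is covered, for all $m$ and $h$. When $r\mid km$, the threshold of [13] is better.

**Corollary C.** *Let $3\le d\le m$, put $r=d-1$, and define $k_0$ as above. For every $n\ge k_0m/r$, the largest dimension of an $L$-linear code in $L^n$ with minimum rank distance at least $d$ is $\lfloor n(m-d+1)/m\rfloor$.*

A separate argument removes all arithmetic conditions from the existence theorem of [15].

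**Theorem D.** *For every $m\ge5$, the space $L^3$ has a scattered subspace of dimension $m+2$. Consequently:*

1. *for every $m\ge4$, the shortest three-dimensional minimal rank-metric code over $L/F$ has length exactly $m+2$;*
2. *$M_1(k,5,q)=\lfloor 5k/2\rfloor$ for every $k\ge2$.*

### Method

Codes that are only $F$-linear meet the Singleton bound for all parameters [9, 11]. We convert such codes into longer $L$-linear codes without increasing the gap to the bound.

The tool is an identity for Moore determinants. It allows $L$-linear parity checks to apply a Frobenius map to a syndrome, provided the word has low rank. A chain of these steps then evaluates a linearized polynomial.

The subspaces $\{(x,x^q+a,x^{q^2}+b):x\in L,\ a,b\in F\}$ of [15] are, up to signs and the order of coordinates, chains of length one. The generic choice over an auxiliary field in the case $g>1$ is in the spirit of [4, 13].

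## 2. Free maps

Fix $r$ with $2\le r<m$. For a vector $y$ over $L$, write $y^{[i]}$ for its coordinatewise $q^i$-th power. For $\lambda,y\in L^r$, write $\lambda\cdot y=\sum_a\lambda_ay_a$.

A *frame* is a tuple $\lambda\in L^r$ whose entries are $F$-independent. By Moore's criterion, $\lambda$ is a frame exactly when

$$D(\lambda)=\det\bigl(\lambda_a^{q^i}\bigr)_{0\le i<r,\ 1\le a\le r}$$

is nonzero.

Let $E$ and $W$ be finite-dimensional $F$-spaces. Call an $F$-bilinear map $\Psi:L\times E\to W$ *$r$-free* if, for every frame $\lambda$,

$$\sum_{a=1}^r\Psi(\lambda_a,e_a)=0\quad\Longrightarrow\quad e_1=\dots=e_r=0.$$

Call an $F$-linear map $\Phi:E\to L^k$ *$r$-free* if $(z,e)\mapsto z\Phi(e)$ is $r$-free. An $r$-free linear map is injective. Restrictions and direct sums of $r$-free linear maps are $r$-free.

**Lemma 1.** *Let $k\ge r$, and let $\Phi:E\to L^k$ be $r$-free with $\dim E=\lfloor km/r\rfloor$. Then $\Phi(E)$ is $(r-1)$-scattered and attains (1).*

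*Proof.* Let $u_1,\dots,u_r\in\Phi(E)$ be $F$-independent, and suppose $\sum_i\mu_iu_i=0$ with $\mu_i\in L$. Choose a frame $\lambda$ whose $F$-span contains every $\mu_i$, and write $\mu_i=\sum_at_{ia}\lambda_a$ with $t_{ia}\in F$. Then

$$\sum_a\lambda_a\Bigl(\sum_it_{ia}u_i\Bigr)=0.$$

By freeness each inner sum vanishes, so all $t_{ia}=0$. Thus the $u_i$ are $L$-independent, which gives the intersection condition.

Let $k'$ be the dimension of the $L$-span of $\Phi(E)$. Any frame gives an $F$-linear injection of $E^r$ into this span. Hence $k'm\ge r\dim E>km-m$, so $k'=k$. ∎

**Lemma 2.** *The Gabidulin block $L\to L^r$, $x\mapsto(x,x^q,\dots,x^{q^{r-1}})$, is $r$-free.*

*Proof.* Suppose $\lambda$ is a frame and $\lambda\cdot y^{[i]}=0$ for $0\le i<r$. Taking Frobenius powers gives $\lambda^{[j]}\cdot y^{[r-1]}=0$ for $0\le j<r$. Since $D(\lambda)\ne0$, we get $y=0$. ∎

Adding a Gabidulin block increases $k$ by $r$ and $\dim E$ by $m$. It therefore preserves the equality $\dim E=\lfloor km/r\rfloor$.

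## 3. The chain construction

For a frame $\lambda$, define an $F$-linear bijection of $L$ by

$$\tau_\lambda(z)=D(\lambda)^{1-q}\,z^{q^r}.$$

**Lemma 3.** *Let $\lambda$ be a frame, and let $y\in L^r$ satisfy $\lambda\cdot y^{[i]}=0$ for $1\le i\le r-1$. Then*

$$(-1)^{r-1}\,\lambda\cdot y^{[r]}=\tau_\lambda(\lambda\cdot y).$$

*Proof.* Let $D_i$ be the determinant with rows $\lambda^{[0]},\dots,\lambda^{[r]}$, omitting $\lambda^{[i]}$. Cramer's rule gives

$$\sum_{i=0}^r(-1)^iD_i\lambda^{[i]}=0.$$

Here $D_0=D(\lambda)^q$ and $D_r=D(\lambda)$. Take the dot product with $y^{[r]}$. Since $\lambda^{[i]}\cdot y^{[r]}=(\lambda\cdot y^{[r-i]})^{q^i}$, the terms with $0<i<r$ vanish. What remains is

$$D(\lambda)^q\,\lambda\cdot y^{[r]}+(-1)^rD(\lambda)\,(\lambda\cdot y)^{q^r}=0.\qquad∎$$

### Normalizing frames

The map $\tau_\lambda$ depends on $\lambda$, but rescaling $\lambda$ removes most of this dependence. Put

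$$g=\gcd(r,m),\qquad L_g=\mathbb F_{q^g},\qquad \nu=\frac{q^g-1}{q-1}.$$

In the cyclic group $L^*$, the subgroup of $(q^r-1)$-th powers equals the subgroup of $(q^g-1)$-th powers. It is the kernel of the norm $\mathrm N_{L/L_g}$, and it has index $\nu$ in the subgroup of $(q-1)$-th powers. Choose coset representatives $\gamma_1=1,\gamma_2,\dots,\gamma_\nu$. Their norms

$$\rho_i=\mathrm N_{L/L_g}(\gamma_i)$$

are pairwise distinct.

Call a frame *normalized* if $D(\lambda)^{1-q}\in\{\gamma_1,\dots,\gamma_\nu\}$. For $\mu\in L^*$ we have

$$D(\mu\lambda)^{1-q}=\mu^{1-q^r}D(\lambda)^{1-q}.$$

So every frame has a normalized scalar multiple.

If $g=1$, a frame is normalized exactly when $D(\lambda)\in F^*$. In that case all normalized frames give the same map $\tau_\lambda(z)=z^{q^r}$.

### Chains

Let $c_0,\dots,c_\ell:E\to L^b$ be $F$-linear maps. Their *chain* is the $F$-linear map

$$\Phi:E\oplus(L^b)^\ell\longrightarrow (L^b)^{r\ell+1}$$

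that sends $(e,x_1,\dots,x_\ell)$ to the vector with components

$$x_j^{[i]}\qquad(1\le j\le\ell,\ 1\le i\le r-1), \tag{2}$$

$$c_j(e)-x_j+(-1)^{r-1}x_{j+1}^{[r]}\qquad(0\le j\le\ell). \tag{3}$$

Here $x_0=x_{\ell+1}=0$. We let $\tau_\lambda$ act coordinatewise on $L^b$.

**Proposition 4.** *Suppose that, for every normalized frame $\lambda$, the equation*

$$\sum_{a=1}^r\sum_{j=0}^{\ell}\tau_\lambda^{\,j}\bigl(\lambda_ac_j(e_a)\bigr)=0 \tag{4}$$

*forces $e_1=\dots=e_r=0$. Then the chain $\Phi$ is $r$-free.*

*Proof.* Suppose $\sum_a\lambda_a\Phi(e_a,x_{1a},\dots,x_{\ell a})=0$ for a frame $\lambda$. Multiplying this relation by a scalar, we may assume that $\lambda$ is normalized. Put

$$z_j=\sum_a\lambda_ax_{ja},\qquad C_j=\sum_a\lambda_ac_j(e_a),$$

with $z_0=z_{\ell+1}=0$. The components (2) give

$$\sum_a\lambda_ax_{ja}^{[i]}=0\qquad(1\le i\le r-1). \tag{5}$$

So Lemma 3 applies in each of the $b$ coordinates, and the components (3) give

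$$C_j=z_j-\tau_\lambda(z_{j+1})\qquad(0\le j\le\ell). \tag{6}$$

Apply $\tau_\lambda^{\,j}$ to (6) and sum over $j$. The right side telescopes to zero, so (4) holds. Hence every $e_a=0$, and every $C_j=0$.

Now (6) gives $z_\ell=\dots=z_1=0$, so (5) also holds for $i=0$. By Lemma 2, every $x_{ja}=0$. ∎

## 4. Proof of Theorem A

Let $m=2s+1$ and $r=2$, so that $g=1$. Put $K=\mathbb F_{q^s}$ and $\tau(z)=z^{q^2}$. Since $m$ is odd, $\tau$ generates $\operatorname{Gal}(L/F)$.

**Step 1: a linear map that sends normalized frames to bases of $K^2$.** Choose $\eta\in L$ with $\operatorname{Tr}_{L/F}(\eta)=1$, and put

$$\omega(x,y)=\operatorname{Tr}_{L/F}\bigl(\eta(xy^q-x^qy)\bigr).$$

This is an alternating form on a space of dimension $2s+1$, so its rank is at most $2s$.

The form $\operatorname{Tr}_{K/F}\det(u,v)$ is a nondegenerate alternating form on the $2s$-dimensional $F$-space $K^2$. Send a symplectic basis of $L/\operatorname{rad}\omega$ to part of a symplectic basis of $K^2$. This defines an $F$-linear map $\pi:L\to K^2$ with

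$$\omega(x,y)=\operatorname{Tr}_{K/F}\det\bigl(\pi(x),\pi(y)\bigr).$$

If $\lambda$ is a normalized frame, then $D(\lambda)\in F^*$, so $\omega(\lambda_1,\lambda_2)=D(\lambda)\ne0$. Therefore $\pi(\lambda_1)$ and $\pi(\lambda_2)$ are $K$-independent.

**Step 2: the coefficients of the chain.** Choose an $F$-linear injection $J:K^2\to L$ whose image meets $F$ trivially. This is possible because $\dim_FK^2=m-1$.

Every $F$-linear endomorphism of $L$ has a unique expression $z\mapsto\sum_{j=0}^{m-1}\tau^j(\alpha_jz)$ with $\alpha_j\in L$. So there are $F$-linear maps $\alpha_j:K\to L$ such that

$$J\bigl(e\,\pi(z)\bigr)=\sum_{j=0}^{m-1}\tau^j\bigl(z\,\alpha_j(e)\bigr)\qquad(z\in L,\ e\in K).$$

Put $c_j=\alpha_j-\alpha_{m-1}$ for $0\le j\le m-2$. Since $\sum_{j=0}^{m-1}\tau^j=\operatorname{Tr}_{L/F}$,

$$\sum_{j=0}^{m-2}\tau^j\bigl(z\,c_j(e)\bigr)=J\bigl(e\,\pi(z)\bigr)-\operatorname{Tr}_{L/F}\bigl(z\,\alpha_{m-1}(e)\bigr). \tag{7}$$

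**Step 3: freeness.** Apply Proposition 4 with $E=K$, $b=1$ and $\ell=m-2$. If (4) holds for a normalized frame $\lambda$, then (7) gives

$$J\bigl(e_1\pi(\lambda_1)+e_2\pi(\lambda_2)\bigr)\in F.$$

By the choice of $J$, we have $e_1\pi(\lambda_1)+e_2\pi(\lambda_2)=0$. By Step 1, $e_1=e_2=0$.

The chain is therefore a $2$-free map into $L^{2m-3}$. Its domain has dimension

$$s+(m-2)m=\frac{(2m-3)m-1}{2}.$$

Adding Gabidulin blocks gives every odd $k\ge2m-3$. Sums of Gabidulin blocks alone give every even $k$. Lemma 1 completes the proof. ∎

## 5. Proof of Theorem B and Corollary C

We return to general $r$, and put

$$m'=m/g,\qquad N=m'\nu\le mq^{g-1}.$$

**Lemma 5.** *For every $L_g$-linear map $\psi:L\to L$ there are $\alpha_0,\dots,\alpha_{N-1}\in L$ such that*

$$\psi(z)=\sum_{j=0}^{N-1}\tau_\lambda^{\,j}(\alpha_jz)$$

*for all $z\in L$ and all normalized frames $\lambda$.*

*Proof.* Each such $\tau_\lambda$ is one of the maps $\tau_i(z)=\gamma_iz^{q^r}$, $1\le i\le\nu$. The automorphism $z\mapsto z^{q^r}$ generates $\operatorname{Gal}(L/L_g)$, which has order $m'$. Hence $\tau_i^{m'}(z)=\rho_iz$, and $\psi$ is an $L$-linear combination of the maps $z\mapsto z^{q^{rj}}$ with $0\le j<m'$.

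Since $\tau_i^{\,j}(z)$ is a nonzero constant times $z^{q^{rj}}$, for each $i$ we can write

$$\psi(z)=\sum_{j=0}^{m'-1}\tau_i^{\,j}(\beta_{ij}z),\qquad \beta_{ij}\in L.$$

The $\rho_i$ are distinct. So for each $j<m'$, the Vandermonde system

$$\sum_{t=0}^{\nu-1}\rho_i^{\,t}\,\alpha_{j+tm'}=\beta_{ij}\qquad(1\le i\le\nu)$$

has a solution. The identity $\tau_i^{\,j+tm'}(\alpha z)=\tau_i^{\,j}(\rho_i^{\,t}\alpha z)$ shows that these coefficients work for every $i$. ∎

**Theorem 6 (linearization).** *Let $\Psi:L\times E\to L^b$ be $F$-bilinear, $r$-free, and $L_g$-linear in its first argument. Let $k\equiv b\pmod r$ and $k\ge brN$. Then there is an $r$-free linear map $E'\to L^k$ with*

$$km-r\dim E'=bm-r\dim E.$$

*Proof.* Apply Lemma 5 to each coordinate of $\Psi(\cdot,e)$, for $e$ in a basis of $E$, and extend $F$-linearly. This gives $F$-linear maps $c_0,\dots,c_{N-1}:E\to L^b$ such that

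$$\Psi(z,e)=\sum_{j=0}^{N-1}\tau_\lambda^{\,j}\bigl(z\,c_j(e)\bigr)$$

for every normalized frame $\lambda$. Equation (4) now reads $\sum_a\Psi(\lambda_a,e_a)=0$. By Proposition 4, the chain is $r$-free.

Its target has $L$-dimension $b+rb(N-1)\le brN$, and its domain has $F$-dimension $\dim E+mb(N-1)$. These dimensions satisfy the required equality. Adding Gabidulin blocks preserves it and reaches $k$. ∎

### Proof of Theorem B

By Theorem 6 and Lemma 1, it suffices to find $b\equiv k\pmod r$ with $brN\le k_0$, together with a map $\Psi$ as in Theorem 6 for which

$$\dim E=s:=\lfloor bm/r\rfloor.$$

We take $E=K=\mathbb F_{q^s}$.

**Case $g=1$.** Choose $b\equiv k\pmod r$ with $r\le b<2r$. Then $s\ge m$, $N=m$ and $brN<2r^2m$. Choose an $F$-linear injection $\iota:L\to K$, and put

$$\Psi(z,e)=\bigl(\iota(z)e,\ \iota(z)^qe,\ \dots,\ \iota(z)^{q^{r-1}}e\bigr)\in K^r.$$

This is the parity-check map of a Gabidulin code. It is $r$-free by Moore's criterion in $K$. Since $rs\le bm$, we may embed $K^r$ $F$-linearly in $L^b$.

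**Case $g>1$.** Choose $b\equiv k\pmod r$ with $r^2\le b<r^2+r$. Then $s\ge rm$ and $brN\le2r^3mq^{g-1}$.

Let $Y=L_g^{\,r/g}$, an $F$-space of dimension $r$. Let $\pi_1,\dots,\pi_t$ be an $F$-basis of $H=\operatorname{Hom}_{L_g}(L,Y)$. For each $r$-dimensional $F$-subspace $\Lambda\le L$, choose bases of $\Lambda$ and $Y$ and put

$$\Delta_\Lambda=\det\Bigl(\sum_iX_i\,\pi_i|_\Lambda\Bigr)\in F[X_1,\dots,X_t].$$

We claim that $\Delta_\Lambda\ne0$. It suffices to find an element of $H\otimes_FL$ that is injective on $\Lambda\otimes_FL$.

Let $\alpha$ generate $L_g$ over $F$. Then $H\otimes_FL$ consists of the $L$-linear maps $L\otimes_FL\to Y\otimes_FL$ that commute with $\alpha\otimes1$. Identify $L\otimes_FL$ with $L^m$ by

$$z\otimes w\longmapsto(z^{q^i}w)_{0\le i<m}.$$

Here $\alpha\otimes1$ acts as $\operatorname{diag}(\alpha^{q^i})_{0\le i<m}$. On $Y\otimes_FL$ it is diagonalizable, and each conjugate of $\alpha$ has multiplicity $r/g$. So in a suitable basis it acts there as $\operatorname{diag}(\alpha^{q^i})_{0\le i<r}$.

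The projection of $L^m$ onto its first $r$ coordinates therefore belongs to $H\otimes_FL$. It is injective on $\Lambda\otimes_FL$ by Moore's criterion. This proves the claim.

Each $\Delta_\Lambda$ has degree $r$. Each $\Lambda$ has at least $r$ ordered bases, and there are fewer than $q^{rm}$ frames. Thus $\prod_\Lambda\Delta_\Lambda$ is a nonzero polynomial of degree less than $q^{rm}\le|K|$. Choose $\xi\in K^t$ at which it does not vanish, and put

$$\Psi(z,e)=\sum_i\pi_i(z)\otimes\xi_ie\ \in\ Y\otimes_FK.$$

This map is $L_g$-linear in $z$. For each $\Lambda$, the induced $K$-linear map $\Lambda\otimes_FK\to Y\otimes_FK$ has determinant $\Delta_\Lambda(\xi)\ne0$. Hence $\Psi$ is $r$-free.

Finally, $Y\otimes_FK$ has $L_g$-dimension $rs/g\le bm/g$, so it embeds $L_g$-linearly in $L^b$. ∎

### Proof of Corollary C

The upper bound is the Singleton bound [9].

Put $k=\lceil nr/m\rceil$. Then $k\ge k_0$ and $n\le\lfloor km/r\rfloor$. Restricting the map just constructed gives an $r$-free map $F^n\to L^k$. Let $A\in L^{k\times n}$ be its matrix.

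A word of rank at most $r$ has the form $\sum_a\lambda_ae_a$, with $\lambda$ a frame and $e_a\in F^n$. So $\ker A\le L^n$ contains no nonzero word of rank at most $r$. Its dimension is at least

$$n-k=\lfloor n(m-r)/m\rfloor.\qquad∎$$

## 6. Proof of Theorem D

Let $m\ge5$ and $L=F(\theta)$. Put $B=\langle1,\theta,\theta^2\rangle_F$ and

$$\widetilde U=\{(x,\ x^q+y^{q^2},\ y):x\in L,\ y\in B\}.$$

This space has dimension $m+3$. Call a two-dimensional $F$-subspace of $\widetilde U$ *bad* if it lies in a one-dimensional $L$-subspace. We will find a hyperplane of $\widetilde U$ that contains no bad subspace.

**Step 1: the bad subspaces.** By Lemma 2, no bad subspace has last coordinate identically zero. The space $L(\alpha,\beta,1)$ meets $\widetilde U$ in the vectors $y(\alpha,\beta,1)$ with $y\in B$ and

$$y^{q^2}+\alpha^qy^q-\beta y=0. \tag{8}$$

Equation (8) has at most $q^2$ roots. Each two-dimensional $\Lambda\le B$ is its root space for exactly one pair $(\alpha,\beta)$. Write $p_\Lambda=(\alpha,\beta,1)$ for this pair.

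The bad subspaces are therefore the spaces $\Lambda p_\Lambda$. There are $n_0=q^2+q+1$ of them, and the $p_\Lambda$ are distinct points of $\mathrm{PG}(2,L)$. Any two bad subspaces span a four-dimensional $F$-space. Any three span a six-dimensional $F$-space unless their points are collinear.

**Step 2: collinear triples.** Let $T$ be the number of collinear triples among the $p_\Lambda$. We show that

$$T\le\frac{q-1}{3}\binom{n_0}{2}\quad(q\ge3),\qquad T\le7\quad(q=2). \tag{9}$$

Regard $\Lambda=\langle u,v\rangle$ as the point $u\wedge v$ of the plane $\Pi=\mathbb P(\wedge^2B)\cong\mathrm{PG}(2,q)$. The lines of $\Pi$ come from the spaces $u\wedge B$ with $u\neq0$. Define linear forms on $\wedge^2B$, with coefficients in $L$, by

$$D_{ij}(u\wedge v)=u^{q^i}v^{q^j}-u^{q^j}v^{q^i}.$$

Expanding a Moore determinant shows that every $y\in\Lambda$ satisfies

$$D_{01}\,y^{q^2}-D_{02}\,y^q+D_{12}\,y=0. \tag{10}$$

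Comparing with (8), we get $\alpha^q=-D_{02}/D_{01}$ and $\beta^q=-D_{23}/D_{12}$.

Fix a line of $\mathrm{PG}(2,L)$, and let $\mathcal A\subseteq\Pi$ be the set of $\Lambda$ with $p_\Lambda$ on that line. Raise the equation of the line to the $q$-th power and clear denominators. This shows that $\mathcal A$ lies in the zero set of a quadratic form

$$Q=a_1D_{02}D_{12}+a_2D_{01}D_{23}+a_3D_{01}D_{12},\qquad(a_1,a_2,a_3)\in L^3\setminus\{0\}.$$

We claim that $Q$ restricts to a nonzero form on every line $u\wedge B$. On this two-dimensional space, $D_{01}$ is injective, $D_{12}=D_{01}^q$ and $D_{23}=D_{12}^q$. By Moore's criterion, both $(D_{01},D_{12})$ and $(D_{12},D_{23})$ are $L$-independent pairs of linear forms. Also, (10) with $y=u$ gives

$$D_{02}=u^{1-q}D_{12}+u^{q^2-q}D_{01}.$$

Use $D_{01},D_{12}$ as coordinates. The coefficient of $D_{12}^2$ in $Q$ is then $a_1u^{1-q}$. If the restriction of $Q$ were zero, we would get $a_1=0$, then $a_2D_{23}+a_3D_{12}=0$, and so $a_2=a_3=0$. This proves the claim.

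Thus $\mathcal A$ is an arc, meaning that no three of its points lie on a line of $\Pi$. Expanding the coefficients of $Q$ in an $F$-basis of $L$ shows that $\mathcal A$ also lies on a possibly degenerate conic over $F$. Hence $|\mathcal A|\le\max(q+1,4)$. For $q\ge3$, each pair therefore lies in at most $q-1$ collinear triples, which gives (9).

Now let $q=2$. The four-point arcs of $\Pi$ are the complements of lines, so any two share at least two points. Sets $\mathcal A$ coming from distinct lines of $\mathrm{PG}(2,L)$ share at most one point. So at most one of them has size four.

If none has size four, then $T\le\binom72/3=7$. If one does, it contributes four triples. Every other collinear triple contains a pair of the remaining three points, and each such pair lies in at most one collinear triple. Again $T\le7$.

**Step 3: triples of bad subspaces that span only four dimensions.** We show that there are at most $\binom{q+1}{3}$ such triples.

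Suppose $\Lambda_3p_3\subseteq\Lambda_1p_1\oplus\Lambda_2p_2$, where the $\Lambda_i$ are distinct and $p_i=p_{\Lambda_i}$. Write $p_3=\mu_1p_1+\mu_2p_2$ with $\mu_1,\mu_2\in L^*$. Then $\Lambda_1=\mu_1\Lambda_3$ and $\Lambda_2=\mu_2\Lambda_3$. So each $\Lambda_i$ has a scalar multiple in $B$ other than itself.

Identify $B$ with the binary quadratic forms over $F$, evaluated at $(\theta,1)$. Suppose $\Lambda=\langle f_1,f_2\rangle$ and $\mu f_i=f_i'\in B$ for some $\mu\in L\setminus F$. The quartic form $f_1f_2'-f_2f_1'$ vanishes at $(\theta,1)$. It is therefore zero, since $m\ge5$.

If $f_1$ and $f_2$ were coprime, this would force $\mu\in F$. So they share a linear factor over $F$, and $\Lambda$ consists of all quadratic multiples of that factor. There are only $q+1$ such spaces $\Lambda$, which proves the bound.

**Step 4: a random hyperplane.** Choose an $F$-linear functional $\varphi$ on $\widetilde U$ uniformly at random, allowing $\varphi=0$. Let $X$ be the number of bad subspaces in $\ker\varphi$, and put $S_j=\mathbb E\binom Xj$.

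A subspace of dimension $t$ lies in $\ker\varphi$ with probability $q^{-t}$. Steps 1 and 3 therefore give

$$S_1=\frac{n_0}{q^2},\qquad S_2=\frac1{q^4}\binom{n_0}2,$$

$$S_3\le\frac1{q^6}\left[\binom{n_0}3+(q-1)T+(q^2-q)\binom{q+1}3\right]. \tag{11}$$

We use the Bonferroni-type polynomial

$$P(X)=\frac{(1-X)(3-X)(4-X)}{12}=1-X+\frac56\binom X2-\frac12\binom X3.$$

It is nonpositive at every positive integer. It is strictly negative at $X=n_0\ge7$, the value taken when $\varphi=0$. So if $\mathbb E P(X)\ge0$, then $X=0$ for some $\varphi$.

For $q=2$, (9) and (11) give $S_3\le(35+7+2)/64=11/16$. Hence

$$\mathbb EP(X)\ge1-\frac74+\frac56\cdot\frac{21}{16}-\frac12\cdot\frac{11}{16}=0.$$

For $q\ge3$, we have $(q^2-q)\binom{q+1}3\le\frac q3\binom{n_0}2$, because $(q-1)^2\le n_0$. So (9) and (11) give

$$S_3\le\frac{S_2}{3q^2}\bigl[(n_0-2)+(q-1)^2+q\bigr]=\frac23S_2.$$

Hence

$$\mathbb EP(X)\ge1-S_1+\frac12S_2=\frac{(q^2-q-1)^2-(q^2+q+1)}{4q^4}>0.$$

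In both cases some $\varphi\ne0$ has no bad subspace in its kernel $U$, and $\dim U=m+2$.

For $\mu\in L\setminus F$ we then have $U\cap\mu U=0$. So the $L$-span of $U$ has $F$-dimension greater than $2m$, and it equals $L^3$. Thus $U$ is scattered.

Assertion 1 follows from the results of [1] quoted in the introduction, which also cover $m=4$. Assertion 2 follows from $7=\lfloor15/2\rfloor$ by adding Gabidulin blocks when $k$ is odd, and from Gabidulin blocks alone when $k$ is even. ∎

## 7. An obstruction, and what remains open

A sum of Gabidulin blocks stays scattered under every extension of the base field of degree coprime to $m$. For prime $m\ge5$ and odd $k$, no subspace attaining (1) can behave this way. So some dependence on the arithmetic of $F$, such as the field $K$ in Section 4, is unavoidable.

**Proposition 7.** *Let $m$ be an odd prime, let $k\ge3$ be odd, and let $U\le L^k$ be scattered of dimension $n\ge(k-1)m/2+2$. Then for some $t$ coprime to $m$, the $\mathbb F_{q^t}$-span of $U$ in $\mathbb F_{q^{mt}}^k$ is not scattered over $\mathbb F_{q^t}$.*

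*Proof.* Put $n'=km-n$ and $c=n'-n+1$. Then $n'\ge n$ by (1), and $c\le m-3$.

The non-injective maps form a subvariety $Z$ of $\mathbb P(\operatorname{Hom}_F(U,L^k/U))$ of codimension $c$ and degree

$$\binom{n'}{n-1}=\frac{n(n+1)\cdots n'}{c!}$$

(see [10, §14.4]). This degree is prime to $m$, because $(k-1)m/2<n\le n'<(k+1)m/2$.

Since $U$ is scattered, $\mu\mapsto(u\mapsto\mu u+U)$ embeds the quotient space $L/F$ in $\operatorname{Hom}_F(U,L^k/U)$. Choose a linear subspace $R\subseteq\mathbb P(L/F)$ of dimension $c$, defined over $F$.

The refined intersection product of $R$ and $Z$ is represented by a zero-cycle of degree $\deg Z$ supported on $R\cap Z$ [10, Chapter 8]. So $R\cap Z$ has a closed point whose degree $t$ is prime to $m$. This point gives $\mu\in\mathbb F_{q^{mt}}\setminus\mathbb F_{q^t}$ and a nonzero $u\in U\otimes_F\mathbb F_{q^t}$ with $\mu u\in U\otimes_F\mathbb F_{q^t}$. ∎

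Two questions remain. For $h=1$, equality in (1) is now undecided only when $m\ge7$ and $k$ are both odd and $3\le k\le2m-5$. For general $h$, I do not know whether the threshold in Theorem B can always be made independent of $q$ when $g>1$.
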